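\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathsf{L}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sqrt{-\bar g}}

\title{Noncommutative electromagnetic and gravitational perturbations of the Reissner--Nordstr\"om black hole to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study noncommutative (NC) fields in the Reissner--Nordstr\"om (RN) background to all orders in the parameter $a$ of the angular twist. The Seiberg--Witten map, linearized about any stationary axisymmetric background, is the pull-back by an explicit diffeomorphism. It follows that, contrary to earlier conclusions, the NC electromagnetic test field has an exact dual metric. We then let the metric fluctuate. The quadratic action of NC Einstein--Maxwell theory about RN is a polynomial of degree two in $a$, and we classify all of its modes of nonzero frequency. The polar modes are those of the commutative theory. None of the commutative axial modes survives, because the Bianchi identity forbids an oscillating radial magnetic field. Their two families are replaced by a single one, whose potential we find explicitly and which does not depend on $a$. The obstruction arises at first order in $a$, so no higher-order correction can remove it perturbatively.
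\end{abstract}

\section{Introduction}

The response of a black hole (BH) to a small disturbance is one of the best understood problems of general relativity, and since the detection of gravitational waves \cite{LIGO} it is also a subject of observation. The response is governed by the quasinormal modes (QNMs). For the Reissner--Nordstr\"om (RN) BH the electromagnetic (EM) and gravitational perturbations are coupled. For each multipole $\ell\geq2$ they form two polar and two axial families, and the two parities have equal transmission amplitudes \cite{Moncrief,Chandra}. This rigid structure makes the RN BH a useful test of any deformation of spacetime.

One such deformation is the noncommutative (NC) geometry defined by the angular twist. Charged scalar and spinor fields in the RN background were studied in this setting in \cite{DKS1,DKS2,HKKS}. To first order in the NC parameter $a$, both behave as commutative fields in the same dual metric. Be\v zani\'c et al.\ \cite{BDKNS} derived the first-order equation for the NC EM perturbation and concluded that it has no dual description. They left the gravitational perturbations open. In \cite{DJKSS} it was argued that the duality is lost at second order even for the scalar. In flat space, on the other hand, Rivelles \cite{Rivelles} found a first-order effective metric for the gauge field, and observed that charged fields feel half of it. Plane waves on a constant background field are known to all orders \cite{Zahn,MNR}.

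With a dynamical metric, the first-order NC Einstein--Maxwell theory has been used to construct pp-waves \cite{MRR} and stationary BHs \cite{Pozar,BP}. NC gravitational QNMs have been computed for uncharged BHs and twists that are not built from two Killing vectors \cite{Herceg1,Herceg2}. We are not aware of a treatment of the coupled perturbations of a charged BH with the angular twist.

In this paper we solve both the test-field problem and the coupled problem to all orders in $a$. In Section 2 we resum the Seiberg--Witten (SW) map. In Section 3 we obtain the exact dual metric of the EM field, and those of the scalar and spinor fields along the way. Section 4 contains the main result: when the metric fluctuates, the polar modes are undeformed, while the axial modes of general relativity disappear for every $a\neq0$. The mechanism is the consistency condition that accompanies a nondynamical background tensor in gravity \cite{Kostelecky,Bluhm}, which is known to cause discontinuities \cite{Bailey}. The closest precedent is the obstruction to Schwarzschild perturbations in nondynamical Chern--Simons gravity \cite{YS}.

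\section{Angular twist deformation}

We use the signature $(-,+,+,+)$, Gaussian units with $G=1$, and coordinates $(t,r,\theta,\vp)$. The angular twist $\exp[-\frac{ia}{2}(\pa_t\otimes\pa_\vp-\pa_\vp\otimes\pa_t)]$ gives the product
\begin{equation}
X\star Y=XY+\frac{ia}{2}\,\ve^{\alpha\beta}\pa_\alpha X\,\pa_\beta Y+\mathcal O(a^2),\qquad \ve^{t\vp}=-\ve^{\vp t}=1 .
\end{equation}
The indices $\alpha,\beta$ take only the values $t,\vp$, and tensors are multiplied through their components. We call a field \emph{invariant} if its components do not depend on $t$ and $\vp$, and we write $\langle X\rangle=\int\dd t\,\dd\vp\,X$. Two properties are used throughout:
\begin{equation}\label{rules}
X\star Y=Y\star X=XY\quad\text{for invariant }X,\qquad\qquad \langle X\star Y\rangle=\langle XY\rangle .
\end{equation}
The second follows by partial integration if one factor has compact support. Perturbations are taken to have compact support whenever they appear in an action.

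Let $q$ be the gauge coupling, and put $\lambda=aq$. The NC field strength is $\hat F_{\mu\nu}=\pa_\mu\hat A_\nu-\pa_\nu\hat A_\mu-iq[\hat A_\mu,\hat A_\nu]_\star$. The SW map is the unique power series in $a$ that starts with the commutative fields and solves \cite{SW,UY,AC}
\begin{align}
\pa_a\hat A_\mu&=-\frac q4\,\ve^{\alpha\beta}\{\hat A_\alpha,\ \pa_\beta\hat A_\mu+\hat F_{\beta\mu}\}_\star ,\label{swA}\\
\pa_a\hat\phi&=-\frac q4\,\ve^{\alpha\beta}\hat A_\alpha\star\big(2\pa_\beta\hat\phi-iq\hat A_\beta\star\hat\phi\big),\label{swphi}\\
\pa_a\hat\chi&=-\frac q4\,\ve^{\alpha\beta}\big\{\hat A_\alpha,\ 2\pa_\beta\hat\chi-iq[\hat A_\beta,\hat\chi]_\star\big\}_\star .\label{swchi}
\end{align}
Here $\hat\phi$ is in the fundamental representation of $U(1)_\star$ and $\hat\chi$ is in the adjoint. Each component of a charged spinor $\hat\Psi$ obeys (\ref{swphi}).

It is known that the SW map is related to a flow of coordinates \cite{JSW}. About an invariant background this relation becomes exact and elementary. Let $B$ be an invariant potential. Define the vector field $K=-q\ve^{\alpha\beta}B_\alpha\pa_\beta$ and its flow for the time $sa$,
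\begin{equation}\label{rho}
\rho_s:\ (t,r,\theta,\vp)\mapsto(t+s\lambda B_\vp,\ r,\ \theta,\ \vp-s\lambda B_t).
\end{equation}
For any tensor $T$ we have $\pa_a(\rho_s^*T)=s\,\Lie_K\rho_s^*T$, where $\Lie$ is the Lie derivative.

For $A=B$, equation (\ref{swA}) reads $\pa_a\hat B=\frac q2\ve^{\alpha\beta}\hat B_\alpha\,\dd\hat B_\beta$. Hence $\hat B_\alpha=B_\alpha$ and
\[
\hat B=B+\tfrac\lambda2\ve^{\alpha\beta}B_\alpha\,\dd B_\beta=\rho_{1/2}^*B .
\]
Since $\ve^{\alpha\beta}B_\alpha B_\beta=0$, equation (\ref{swphi}) becomes $\pa_a\hat\phi=\frac12K^\beta\pa_\beta\hat\phi$.

Next put $A=B+\eta\cA$ and $\hat A=\hat B+\eta\hat\cA+\mathcal O(\eta^2)$, with $\cF=\dd\cA$. At order $\eta$ every commutator has an invariant entry and vanishes. The linearized NC field strength is therefore $\hat\cF=\dd\hat\cA$, and (\ref{swA}) gives
\[
\pa_a\hat\cA_\mu=\tfrac12\big(K^\beta\pa_\beta\hat\cA_\mu+\hat\cA_\beta\pa_\mu K^\beta+K^\beta\hat\cF_{\beta\mu}\big)
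=\big(\Lie_K\hat\cA-\tfrac12\dd\, i_K\hat\cA\big)_\mu .
\]
The exterior derivative of this equation is $\pa_a\hat\cF=\Lie_K\hat\cF$. To all orders in $a$ we thus have
\begin{equation}\label{exact}
\hat B=\rho_{1/2}^*B,\qquad\hat\phi=\rho_{1/2}^*\phi,\qquad\hat\Psi=\rho_{1/2}^*\Psi,\qquad\hat\cF=\rho_1^*\cF .
\end{equation}

The RN background is
\begin{equation}
\bar g=-f\dd t^2+\frac{\dd r^2}{f}+r^2(\dd\theta^2+\sin^2\!\theta\,\dd\vp^2),\qquad f=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad\bar A=-\frac Qr\dd t ,
\end{equation}
with $0<|Q|\leq M$. We write $E=\bar F_{rt}=Q/r^2$. The SW map leaves $\bar A$ unchanged, and $\rho_s$ is the rotation $\vp\mapsto\vp+s\lambda Q/r$. Let $U=\exp(\frac{\lambda Q}{r}\pa_\vp)$ act on components. Then the last equation in (\ref{exact}) reads
\begin{equation}\label{tilde}
\hat\cF_{\mu\nu}=U\tilde\cF_{\mu\nu},\qquad\tilde\cF=\cF-\lambda E\,\dd r\wedge i_{\pa_\vp}\cF .
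\end{equation}

\section{NC matter fields in the RN black hole background}

In this section the metric $g$ and its vierbein are fixed and invariant. Up to conventions, the actions are those of \cite{BDKNS}:
\begin{align}
S_\phi&=-\int\dd^4x\sqrt{-g}\,\big(g^{\mu\nu}(D_\mu\hat\phi)^\dagger\star D_\nu\hat\phi+m_\phi^2\,\hat\phi^\dagger\star\hat\phi\big),\label{Sphi}\\
S_\Psi&=\int\dd^4x\sqrt{-g}\ \bar{\hat\Psi}\star(i\gamma^\mu D_\mu-m_\Psi)\hat\Psi ,\label{Spsi}\\
S_A&=-\frac1{16\pi}\int\dd^4x\sqrt{-g}\,g^{\mu\rho}g^{\nu\sigma}\hat F_{\mu\nu}\star\hat F_{\rho\sigma}.\label{SA}
\end{align}
Here $D_\mu=\pa_\mu-iq\hat A_\mu\star$, supplemented by the spin connection in (\ref{Spsi}). We assume that $\hat B$ solves the ordinary Maxwell equations of $g$. This covers the Kerr--Newman background as well as RN. All dual metrics will belong to the family $g_{(s)}=\rho_{-s}^*g$, which for RN is
\begin{equation}\label{dual}
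g_{(s)}=-f\dd t^2+\frac{\dd r^2}f+r^2\dd\theta^2+r^2\sin^2\!\theta\Big(\dd\vp+s\,\frac{aqQ}{r^2}\dd r\Big)^2 .
\end{equation}

\subsection{Scalar and spinor fields}

Set $\hat A=\hat B$. By (\ref{rules}) all $\star$-products in (\ref{Sphi}) and (\ref{Spsi}) can be dropped. We insert (\ref{exact}) and change the integration variables by $\rho_{1/2}$. The result is the commutative action of $\phi$ or $\Psi$ with the potential $B$ and the metric $g_{(1/2)}$. For the spinor, the vierbein is pulled back together with the metric.

At first order, (\ref{dual}) with $s=\frac12$ is the dual metric of \cite{DKS2,BDKNS}. The exact scalar equation is the commutative one with $\pa_r$ replaced by $\pa_r-\frac12\lambda E\pa_\vp$. In the normalization of \cite{DJKSS}, its second-order term is $-\frac14\lambda^2E^2f\pa_\vp^2\phi$. That reference starts from the same SW recursion, finds twice this term, and infers that the duality fails. The closed solution (\ref{exact}) of the recursion does not support that value.

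\subsection{Vector fields}

The term of order $\eta^2$ in $\hat F_{\mu\nu}$ is the sum of an exact form and the commutator $-iq[\hat\cA_\mu,\hat\cA_\nu]_\star$. In the quadratic part of (\ref{SA}) it is multiplied by the background field. The exact form then integrates to zero by the background Maxwell equations, and the commutator does so by (\ref{rules}). What remains is the Maxwell action of $\hat\cF=\rho_1^*\cF$ in the metric $g$. This equals the Maxwell action of $\cF$ in the metric $g_{(1)}$.

\emph{Therefore, to all orders in $a$, the NC EM perturbation obeys the commutative Maxwell equations in the dual metric $g_{(1)}$:}
\begin{equation}\label{maxdual}
\pa_\mu\Big(\sqrt{-g_{(1)}}\ g_{(1)}^{\mu\rho}g_{(1)}^{\nu\sigma}\cF_{\rho\sigma}\Big)=0 .
\end{equation}
For RN this is $(\pa_\mu-\lambda E\delta^r_\mu\pa_\vp)(\sg\,\tilde\cF^{\mu\nu})=0$, with indices raised by $\bar g$.

Since this contradicts \cite{BDKNS}, we check it directly on the first-order Lagrangian used there,
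\begin{equation}\label{first}
16\pi\mathcal L_A=\sqrt{-g}\,\Big[-F^2+\lambda\big(F_{t\vp}F^2-4F_{\mu t}F_{\nu\vp}F^{\mu\nu}\big)\Big],\qquad F^2=F_{\mu\nu}F^{\mu\nu}.
\end{equation}
Put $F=\bar F+\eta\cF$. At order $\eta^2$ the two cubic terms give $4E\cF_{t\vp}\cF^{rt}$ and $4E\cF_{\vp\nu}\cF^{r\nu}-4E\cF_{t\vp}\cF^{rt}$. The correction to $-\cF^2$ is thus $4\lambda E\cF_{\vp\nu}\cF^{r\nu}$. This is exactly the change produced by $g_{(1)}^{r\vp}=-\lambda Ef$.

In \cite{BDKNS} the NC terms were sought in the contracted Christoffel symbols. These are undeformed, because $\det g_{(s)}=\det\bar g$. The terms of the form $a\,\pa\cF$ come instead from raising the indices with the dual metric. The factor of two between $s=1$ and $s=\frac12$ is the curved, all-order form of the observation in \cite{Rivelles}.

It was noticed in \cite{DJKSS} that the first-order dual metric is RN in other coordinates. Here the change of coordinates is the SW map itself. It commutes with $\pa_t$ and $\pa_\vp$, is smooth across the horizon, and tends to the identity at infinity. It therefore preserves $\omega$, $m$ and the QNM boundary conditions of a field proportional to $e^{-i\omega t+im\vp}$. The QNM frequencies of the resummed test-field equations do not depend on $a$. In particular we do not recover the Zeeman-like splitting obtained in \cite{DKS1,HKKS} from equations truncated at first order.

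\section{NC gravitational field}

On a charged BH an EM perturbation sources a metric perturbation of the same order, so the metric cannot consistently be kept fixed. The photon propagates in $g_{(1)}$ and the graviton in $\bar g$. The two metrics are isometric, but a single change of coordinates cannot undo the deformation for both fields. We now determine the consequences.

\subsection{The action}

The metric enters (\ref{SA}) through $\chi^{\mu\nu\rho\sigma}=\frac12\sqrt{-g}\,(g^{\mu\rho}g^{\nu\sigma}-g^{\mu\sigma}g^{\nu\rho})$. If $\chi$ is not invariant, (\ref{SA}) is no longer gauge invariant. We use the standard remedy of covariantizing the coefficient functions with the SW map \cite{JSW,BS}. Each component of $\chi$ is replaced by its image (\ref{swchi}):
\begin{equation}\label{action}
S=\frac1{16\pi}\int\dd^4x\,\Big(\sqrt{-g}\,R-\hat\chi^{\mu\nu\rho\sigma}\star\hat F_{\mu\nu}\star\hat F_{\rho\sigma}\Big).
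\end{equation}
The independent fields are $g$ and $A$. All three hatted factors transform in the adjoint representation, so $S$ is gauge invariant.

For an invariant metric $\hat\chi=\chi$, and the second term is (\ref{SA}). For an arbitrary metric we have, to first order,
\[
\hat\chi=\chi-\lambda\ve^{\alpha\beta}A_\alpha\pa_\beta\chi,\qquad
\hat F_{\mu\nu}=F_{\mu\nu}-\lambda\ve^{\alpha\beta}(A_\alpha\pa_\beta F_{\mu\nu}-F_{\mu\alpha}F_{\nu\beta}).
\]
One partial integration then gives (\ref{first}). Thus (\ref{action}) is an all-order completion of the first-order NC Einstein--Maxwell theory \cite{MRR,DJKSS}. Replacing the products in $\sqrt{-g}R$ by $\star$-products would not change the quadratic action below, by (\ref{rules}); compare \cite{Herceg1}.

Put $g=\bar g+\eta h$, $A=\bar A+\eta\cA$ and $\chi=\bar\chi+\eta\chi_1+\eta^2\chi_2+\dots$. At order $\eta$, equation (\ref{swchi}) reads $\pa_a\hat\chi_1=\frac{qQ}{r}\pa_\vp\hat\chi_1$, so that $\hat\chi_1=U\chi_1$. Since $\langle UX\rangle=\langle X\rangle$, the term of $S$ linear in $\eta$ is the commutative one. RN is therefore an exact solution.

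At order $\eta^2$ we need only $\langle\hat\chi_2\rangle$, because $\hat\chi_2$ multiplies the invariant quantity $\bar F\bar F$. The terms of (\ref{swchi}) proportional to $\bar A_\alpha$ are total derivatives or commutators and drop out of the integral. This leaves
\[
\pa_a\langle\hat\chi_2\rangle=-q\,\ve^{\alpha\beta}\langle\hat\cA_\alpha\pa_\beta\hat\chi_1\rangle
=-q\langle\hat\cF_{t\vp}\hat\chi_1\rangle=-q\langle\cF_{t\vp}\chi_1\rangle .
\]
In the last step we used (\ref{tilde}) and $\langle UX\,UY\rangle=\langle XY\rangle$. Hence $\langle\hat\chi_2\rangle=\langle\chi_2-\lambda\cF_{t\vp}\chi_1\rangle$. The second-order part of $\hat F$ drops out as in Section 3.2. Under the integral, the $\eta^2$ term of $\hat\chi\star\hat F\star\hat F$ is then
\begin{equation}\label{mid}
(\chi_2-\lambda\cF_{t\vp}\chi_1)\bar F\bar F+2\chi_1\bar F\tilde\cF+\bar\chi\tilde\cF\tilde\cF ,
\end{equation}
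with the indices contracted as in (\ref{action}). The operator $U$ has cancelled.

We introduce the notation
\begin{equation}
u=\cF_{t\vp},\qquad v=\cF_{\theta\vp},\qquad
\cP^{\mu\nu}=\sg\,\cF^{\mu\nu}+\chi_1^{\mu\nu\rho\sigma}\bar F_{\rho\sigma},\qquad
N=\cP^{rt}+\sg\,\cF^{rt}.
\end{equation}
Here $\cP^{\mu\nu}$ and $2EN$ are the linear perturbations of $\sqrt{-g}F^{\mu\nu}$ and $\sqrt{-g}F^2$, and $v/(r^2\sin\theta)$ is the radial magnetic field. The only components of $\tilde\cF$ that differ from those of $\cF$ are $\tilde\cF_{rt}=\cF_{rt}+\lambda Eu$ and $\tilde\cF_{r\theta}=\cF_{r\theta}+\lambda Ev$. We insert them into (\ref{mid}) and use $\chi_1\bar F\bar F=2E(\cP^{rt}-\sg\,\cF^{rt})$. The quadratic Lagrangian becomes
\begin{equation}\label{L2}
16\pi\mathcal L_2=16\pi\mathcal L_2^{(0)}-\lambda E\big(2uN+4v\cP^{r\theta}\big)+2\lambda^2E^2\sg\,\Big(u^2-\frac f{r^2}v^2\Big),
\end{equation}
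where $\mathcal L_2^{(0)}$ is the quadratic Lagrangian of commutative Einstein--Maxwell theory. The series in $a$ has terminated, and we can use (\ref{L2}) at finite $a$. Its term linear in $\lambda$ also follows directly from (\ref{first}).

\subsection{Equations of motion}

The action of $\mathcal L_2^{(0)}$ is invariant under the commutative gauge transformations
\begin{equation}\label{gauge}
\delta h=\Lie_\xi\bar g,\qquad\delta\cA=i_\xi\bar F+\dd\Lambda=E(\xi^r\dd t-\xi^t\dd r)+\dd\Lambda .
\end{equation}
The NC terms are not. We have $\sg\,\bar F^{rt}=-Q\sin\theta$ and $\sg\,\bar F^2=-2QE\sin\theta$. Taking Lie derivatives of these densities, we find
\begin{equation}\label{var}
\delta u=-E\pa_\vp\xi^r,\qquad\delta v=0,\qquad\delta\cP^{r\theta}=Q\sin\theta\,\pa_t\xi^\theta,\qquad
E\,\delta N=-Q\,\pa_\mu(E\sin\theta\,\xi^\mu).
\end{equation}
Up to a divergence, the variation of (\ref{L2}) is therefore
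\[
2\lambda QE\sin\theta\,\big(2\xi^\theta\pa_tv-\xi^\mu\pa_\mu u\big)-2\lambda E^2\xi^r\pa_\vp\big(N-2\lambda E\sg\,u\big).
\]
On a solution its integral must vanish for every compactly supported $\xi$. For $\lambda\neq0$ this gives four constraints, which do not contain $\lambda$:
\begin{equation}\label{constraints}
\pa_tu=0,\qquad\pa_\vp u=0,\qquad\pa_\theta u=2\pa_tv,\qquad\pa_\vp N=-r^2\sin\theta\,\pa_ru .
\end{equation}
They express the contracted Bianchi identity. In particular $\pa_t^2v=0$, and $v$ cannot be changed by (\ref{gauge}).

By a \emph{mode} we mean a smooth perturbation of the exterior region proportional to $e^{-i\omega t+im\vp}$, with complex $\omega\neq0$. For a mode, (\ref{constraints}) gives
\begin{equation}\label{uv}
u=v=0 .
\end{equation}
Every NC term in (\ref{L2}) contains a factor $u$ or $v$, and neither depends on $h$. When (\ref{uv}) holds, the variation with respect to $h$ thus gives the commutative linearized Einstein equations. In the variation with respect to $\cA$ only the factors $u$ and $v$ need be varied in the NC terms. With $J^\nu=\pa_\mu\cP^{\mu\nu}$, the result is
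\begin{equation}\label{maxwell}
J^t=\tfrac12\lambda E\pa_\vp N,\quad J^r=0,\quad J^\theta=\lambda E\pa_\vp\cP^{r\theta},\quad
J^\vp=-\lambda E\big(\pa_\theta\cP^{r\theta}+\tfrac12\pa_tN\big).
\end{equation}
A mode solves the NC equations if and only if it satisfies (\ref{uv}), (\ref{maxwell}) and the linearized Einstein equations.

We say that two modes are in the same \emph{class} if they differ by a transformation (\ref{gauge}) whose parameters are modes. They then have the same gauge invariant master functions, on which the QNM boundary conditions are imposed. We claim that a class contains an NC solution if and only if it satisfies the reduced system
\begin{equation}\label{R}
\delta\big(G_{\mu\nu}-8\pi T_{\mu\nu}\big)=0,\qquad v=0 ,
\end{equation}
where $\delta$ now denotes linearization and $T_{\mu\nu}$ is the ordinary Maxwell stress tensor. This system is gauge invariant and spherically symmetric. We have just shown that it is necessary.

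To prove that it is sufficient, take a solution of (\ref{R}). The Bianchi identity gives $\bar F_{\mu\nu}J^\nu=0$, that is, $J^t=J^r=0$. The identity $\pa_\nu J^\nu=0$ then says that $J$ is divergence free on each sphere. Hence
\begin{equation}\label{j}
J^\theta=\pa_\vp j,\qquad J^\vp=-\pa_\theta j
\end{equation}
for a unique smooth function $j$ with zero mean on the spheres. Both $J$ and $j$ are gauge invariant, and $j=0$ exactly when the commutative Maxwell equations hold.

Since $v=0$, the restriction of $\cA$ to each sphere is exact, and we remove it with $\Lambda$. We remove $\cA_t$ and $\cA_r$ with $\xi^r$ and $\xi^t$. Now $\cA=0$, so (\ref{uv}) holds. We make one more transformation, with
\begin{equation}
\xi=\tau\,\pa_t+\frac1{\sin\theta}\big(\pa_\vp w\,\pa_\theta-\pa_\theta w\,\pa_\vp\big),
\end{equation}
where $\tau$ and $w$ are smooth scalar modes. This vector field is smooth on the axis. By (\ref{var}) it preserves (\ref{uv}), and
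\begin{equation}
\delta\cP^{r\theta}=Q\,\omega m\,w,\qquad\delta N=i\omega Q\sin\theta\ \tau .
\end{equation}
Both $\cP^{r\theta}$ and $N/\sin\theta$ are smooth functions on the spheres. For the former, note that it is $-r^2$ times the smooth tensor $\cP/\sg$ evaluated on $\dd r$ and $\dd\cos\theta$. There are two cases.
\begin{itemize}
\item If $m\neq0$, we choose $w$ and $\tau$ so that
\begin{equation}\label{fix1}
\cP^{r\theta}=\frac j{\lambda E},\qquad N=0 .
\end{equation}
\item If $m=0$, we take $w=0$ and choose $\tau$ so that
\begin{equation}\label{fix2}
N=\frac{2i}\omega\,\pa_\theta\Big(\frac j{\lambda E}-\cP^{r\theta}\Big).
\end{equation}
This is possible with smooth $\tau$, because the $\theta$-derivative of a smooth axisymmetric function is $\sin\theta$ times a smooth function.
\end{itemize}
In both cases (\ref{maxwell}) follows from (\ref{j}). This proves the claim.

The construction uses only operations on the spheres, the vector $\pa_t$, and the inversion of $\bar F$ in the $(t,r)$ plane. It therefore preserves smoothness across the future horizon. As in the Regge--Wheeler gauge, the resulting $h$ need not be manifestly asymptotically flat.

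\subsection{Polar and axial modes}

The system (\ref{R}) splits into multipoles and parities. The quantities $v$ and $j$ receive contributions only from axial perturbations. In the polar sector (\ref{R}) is therefore equivalent to the full commutative system. Since $j=0$ there, the conditions (\ref{fix1}) and (\ref{fix2}) do not contain $\lambda$, and the same representative solves the NC equations for every $\lambda$.

In the axial sector $v=0$ means $\cA=0$. By the spherical symmetry of (\ref{R}) it suffices to treat $m=0$. In the Regge--Wheeler gauge \cite{RW} the perturbation replaces $\dd\vp$ in $\bar g$ by $\dd\vp+\eta C$, where
\[
C=S(\theta)\,c,\qquad c=c_t\,\dd t+c_r\,\dd r,\qquad S=\frac{\pa_\theta P_\ell(\cos\theta)}{\sin\theta}.
\]
The only perturbed Einstein equations are the components $R^i{}_\vp=8\pi T^i{}_\vp$ with $i\in\{t,r,\theta\}$. Their right side vanishes, since $F_{\vp\nu}=0$. The Killing identity $R^\mu{}_\nu Y^\nu=\nabla_\nu\nabla^\mu Y^\nu$ for $Y=\pa_\vp$ turns them into
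\[
\pa_k\big(r^4\sin^3\!\theta\,(\dd C)^{ki}\big)=0 .
\]
We have $\pa_\theta(\sin^3\!\theta\,\pa_\theta S)=-n\sin^3\!\theta\,S$ with $n=(\ell-1)(\ell+2)$. Define $Z=r^3(\pa_tc_r-\pa_rc_t)$. The equations with $i=r$ and $i=t$ become
\begin{equation}\label{cZ}
n\,r^2f\,c_r=-\pa_t(rZ),\qquad n\,r^2c_t=-f\,\pa_r(rZ).
\end{equation}
The equation with $i=\theta$ follows from these for $\ell\geq2$ and is empty for $\ell=1$.

For $\ell=1$ we have $n=0$, so $Z=0$ and the mode is pure gauge. For $\ell\geq2$, equation (\ref{cZ}) determines $c$. Substituting it into the definition of $Z$ gives the potential $f\,[\,n/r^2+2f/r^2-f'/r\,]$. With $\dd r_*=\dd r/f$, the result is
\begin{equation}\label{master}
\frac{\dd^2Z}{\dd r_*^2}+(\omega^2-V_\ell)Z=0,\qquad
V_\ell=f\Big(\frac{\ell(\ell+1)}{r^2}-\frac{6M}{r^3}+\frac{4Q^2}{r^4}\Big).
\end{equation}
Conversely, every solution of (\ref{master}) defines a solution of (\ref{R}) through (\ref{cZ}).

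The nonzero components of $\cP$ are $\cP^{r\vp}=Q\sin\theta\,C_t$ and $\cP^{t\vp}=-Q\sin\theta\,C_r$. They give $J^\vp=-QZ\,\pa_\theta P_\ell/r^3$, and hence
\begin{equation}\label{jZ}
j=\frac{Q}{r^3}\,Z\,P_\ell(\cos\theta).
\end{equation}
For general $m$, $P_\ell$ is replaced by $Y_{\ell m}$. So an axial solution of (\ref{R}) satisfies the commutative Maxwell equations only if $Z=0$, that is, only if it is pure gauge. We have proved the following.

\medskip\noindent\textbf{Main result.} \emph{Let $\lambda\neq0$ and $\omega\neq0$. The classes of modes that contain a solution of the linearized equations of (\ref{action}) about RN are exactly those whose polar and axial parts are as follows.}
\begin{enumerate}
\item \emph{The polar part is any polar solution of commutative Einstein--Maxwell theory. In particular, all polar QNM frequencies are undeformed.}
\item \emph{The axial part is trivial for $\ell=1$. For each $\ell\geq2$ it is given by any solution of the single equation (\ref{master}), which depends neither on $\lambda$ nor on $m$.}
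\end{enumerate}
\emph{No nontrivial axial mode of the commutative theory belongs to one of these classes.}
\medskip

For comparison, the two commutative axial potentials $V_\ell^\pm$ are obtained from (\ref{master}) by replacing $6M$ with $\beta_\pm=3M\pm\sqrt{9M^2+4nQ^2}$. The two polar families have the same transmission amplitudes as $V_\ell^\pm$ \cite{Moncrief,Chandra}. At high real frequency the transmission amplitude of an integrable potential $V$ is $1+(2i\omega)^{-1}\int V\dd r_*+o(\omega^{-1})$. With $r_+$ the horizon radius,
\[
\int(V_\ell-V_\ell^\pm)\,\dd r_*=\frac{\beta_\pm-6M}{2r_+^2}\neq0 .
\]
The new axial family therefore scatters differently from both polar families.

It has no growing QNMs. For $r>r_+\geq M$ and $\ell\geq2$ we have $r^4V_\ell/f\geq6r(r-M)+4Q^2>0$. A QNM with ${\rm Im}\,\omega>0$ would decay at both ends and satisfy $\omega^2\int|Z|^2\dd r_*=\int(|\pa_{r_*}Z|^2+V_\ell|Z|^2)\,\dd r_*>0$, which is impossible.

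\subsection{The commutative limit}

Equations (\ref{maxwell}) and (\ref{jZ}) show that, at fixed $Z\neq0$, every axial NC solution diverges as $\lambda\to0$. The construction above gives a divergence of order $1/\lambda$, contained in the vector $\xi$. The family (\ref{master}) is thus nonperturbative in $a$, and its existence is a statement about the all-order action (\ref{action}).

The loss of the commutative axial modes does not depend on that choice. Consider any action that agrees with the Einstein--Hilbert action plus (\ref{first}) through first order in $a$. Let $\psi_0+\lambda\psi_1+\dots$ be a formal solution of its linearized equations, with $\psi=(h,\cA)$. We allow arbitrary time dependence in $\psi_1$, so that frequency shifts are included. The equation of order $\lambda$ is
\[
\mathcal E_0\psi_1+\mathcal E_1\psi_0=0,
\]
where $\mathcal E_0$ and $\mathcal E_1$ are the Euler--Lagrange operators of the first two terms of (\ref{L2}). We integrate it against a compactly supported transformation (\ref{gauge}). The term with $\psi_1$ drops out, and $\psi_0$ must satisfy (\ref{constraints}). If $\psi_0$ is a mode, it therefore has $v=0$. It also has $j=0$, so its axial part is pure gauge by (\ref{jZ}).

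\emph{Hence, in any such theory, no commutative mode with a nontrivial axial part extends even to first order in $a$.} This applies whenever (\ref{first}) is coupled to a gravitational action whose NC corrections begin at order $a^2$. That is the case for both models discussed in \cite{BDKNS}, with the cosmological constant set to zero.

The conclusion is also insensitive to the coefficient of $F_{t\vp}F^2$ in (\ref{first}). Changing it multiplies the term $uN$ in (\ref{L2}) by a constant $\kappa$. The constraints then include $\kappa\,\pa_tu=0$ and $\kappa\,\pa_\theta u=2\pa_tv$, which still imply $\pa_t^2v=0$.

\section{Conclusions and outlook}

We have resummed the linearized SW map of the angular twist about stationary axisymmetric backgrounds. All three NC test fields have exact dual metrics, given for RN by (\ref{dual}). The scalar and the spinor have $s=\frac12$, and the EM field has $s=1$.

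The dual description ends when the metric is allowed to fluctuate. The polar modes of the RN BH are still undeformed, but the Bianchi identity removes the commutative axial modes already at first order in $a$. In the theory (\ref{action}) they are replaced by the single family (\ref{master}). The effect is not suppressed by the smallness of $a$. NC Einstein--Maxwell theory with a fixed angular twist therefore does not reproduce the linear dynamics of a charged BH in general relativity as $a\to0$.

Our analysis is linear and concerns nonzero frequencies. We have not shown that the modes found here extend to nonlinear solutions, and for the axial family the factor $1/\lambda$ suggests a narrow range of validity. We have also assumed that the twist is nondynamical and that the gravitational action does not couple to $U(1)_\star$. Relaxing either assumption changes (\ref{constraints}) and may restore the missing modes. It would be interesting to find the corresponding constraints for the rotating and dyonic solutions of \cite{Pozar,BP}.

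\end{document}
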